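\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Sparse Detection under Heteroscedastic Gaussian Noise:\\ One Prior and One Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\sim\mathcal N(\theta,\Sigma)$ with $\Sigma$ diagonal and known. Chhor, Mukherjee and Sen determined, up to constants and for every $t\in[1,\infty]$, how large the $L^t$ norm of an $s$-sparse mean must be for it to be distinguishable from zero. We give a short, self-contained proof of their theorem. For finite $t$, one prior and one test serve for all norms, sparsity levels and variance profiles. The lower bound requires the prior to hit the alternative only with constant probability, so small $s$ needs no separate treatment. The upper bound follows from a pointwise convexity inequality for a soft-thresholded statistic. We also recover the optimality of the original tests.
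\end{abstract}

\section{Introduction}

A global test asks whether a high-dimensional observation contains any signal at all. The minimax theory of such tests \cite{IS} measures their difficulty by a separation radius, the signal strength at which reliable detection becomes possible. For a sparse mean in Gaussian noise of constant variance, the Euclidean radius is known from \cite{Ing,DJ,Bar,CCT}. Chhor, Mukherjee and Sen \cite{CMS} found the radius for arbitrary known variances and every $L^t$ norm. This paper gives a short proof of their theorem.

Below, $[d]=\{1,\dots,d\}$, $\|\cdot\|_t$ is the usual $L^t$ norm on $\R^d$, and $\|\theta\|_0$ counts the nonzero coordinates of $\theta$.

\subsection{Model}

We observe $X=\theta+Z$, where $Z\sim\mathcal N(0,\Sigma)$ and $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2)$, with known $\sigma_1\ge\dots\ge\sigma_d>0$. The law of $X$ is $\Pp_\theta$. Given $s\in[d]$, $t\in[1,\infty]$ and $\epsilon>0$, the hypotheses are
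\[
H_0:\theta=0\qquad\text{and}\qquad H_1:\theta\in\Theta(\epsilon,s,t)=\{\theta\in\R^d:\|\theta\|_0\le s,\ \|\theta\|_t\ge\epsilon\}.
\]
The risk of a test $\psi:\R^d\to\{0,1\}$ is $\Pp_0(\psi=1)+\sup_{\theta\in\Theta(\epsilon,s,t)}\Pp_\theta(\psi=0)$. Its infimum over tests, $R^*(\epsilon)$, is non-increasing in $\epsilon$. For a fixed $\eta\in(0,1)$, the minimax separation radius is
\[
\epsilon^*(s,t,\Sigma)=\inf\{\epsilon>0:R^*(\epsilon)\le\eta\}.
\]

\subsection{Motivation and background}

Unequal variances appear when an inverse problem is written in the singular basis of its operator, and when summary statistics have different standard errors \cite{LLM,CMS}. They complicate detection because different coordinates hide a signal in different ways. On noisy coordinates, the least favorable signal stays below the noise level. On quiet ones, it consists of a few spikes above that level. For $t<2$ there is a third group, on which it occupies every coordinate. One might expect a proof to analyze these groups one at a time. We show that one formula describes all of them, and that the probabilistic argument can be carried out once.

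\subsection{Prior results and contributions}

\textit{Prior results:} Laurent, Loubes and Marteau \cite{LLM} gave bounds for $t=2$ that do not match for all $\Sigma$. The sharp rates are due to \cite{CMS}, and theirs is the only proof known to us. Its lower bound treats $t\ge2$ and $t\le2$ separately, and uses two further one-sparse priors when $s$ is bounded. Its upper bound combines two or three tests, drawn from four statistics whose means and variances are estimated under the alternative. Xie and Huang \cite{XH} adapted the prior of \cite{CMS} to the estimation of linear functionals, again with a split into large and small coordinates.

\medskip
\noindent\textit{Contributions:} We prove Theorems 1--4 of \cite{CMS}, with the same rates and in the same generality, without using any result of that paper. The proof has three ingredients.
\begin{itemize}
\item A common parametrization (Lemma~\ref{lem:par}) turns the equations defining the rate, for both ranges of $t$, into the same two relations.
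\item A prior only needs bounded $\chi^2$ divergence and a constant probability of lying in the alternative (Lemma~\ref{lem:low}). Neither its sparsity nor its norm has to concentrate.
\item One soft-thresholded statistic is optimal in every regime. A pointwise inequality bounds it below by its noise-only value, a centered linear term and a deterministic signal term (Lemma~\ref{lem:up}).
\end{itemize}

Several ideas are borrowed. The rates come from \cite{CMS}, as do our priors and weights up to constant factors. Three-point product priors, the second moment method and conditioning of priors are classical \cite{IS}. A bounded exponential moment of the overlap is known to suffice after rescaling; see \cite[Proposition 2.1]{APV} for a general form. Soft-thresholded test statistics appear in \cite{Fan}. Without the threshold, our pointwise inequality is the uniform convexity of $|x|^p$, which goes back to \cite{Cla}.

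\medskip
\noindent\textit{Organization:} Section~\ref{sec:t} states the result for finite $t$ and describes the prior and the test. Section~\ref{sec:inf} covers $t=\infty$. Sections~\ref{sec:ex} and~\ref{sec:disc} contain an example and comments. All proofs are in the appendices.

\medskip
\noindent\textit{Notation:} Following the convention of \cite{CMS}, constants may depend on $\eta$ and $t$ but on nothing else. This applies to $c,C,C'$ and to the constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$. We write $\vee$ and $\wedge$ for maximum and minimum, $x_+=x\vee0$, and $\mu_k=\E|\mathcal N(0,1)|^k$. The vector $\theta_B$ agrees with $\theta$ on $B\subset[d]$ and vanishes elsewhere.

\section{Minimax rates in $L^t$ separation for $t\in[1,\infty)$}\label{sec:t}

The rate involves two numbers $\lambda\ge0$ and $\nu>0$, which we define as in \cite{CMS}. At $t=2$ either definition may be used. Lemma~\ref{lem:par} shows that both make sense.

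\medskip
\noindent\textbf{Case I: $t\ge2$.} Put $a=2t$ and $c_\nu=1$. Let $\beta\in\R$ solve
\begin{equation}\label{eq:I}
\phi(\beta):=\frac{\sum_j\sigma_j^te^{-\beta/\sigma_j^2}}{\big(\sum_j\sigma_j^{2t}e^{-\beta/\sigma_j^2}\big)^{1/2}}=\frac s2,
\qquad\text{and set}\qquad
\lambda=\sqrt{\beta_+},\quad \nu^{2t}=\sum_j\sigma_j^{2t}e^{-\lambda^2/\sigma_j^2}.
\end{equation}

\noindent\textbf{Case II: $1\le t\le2$.} Put $a=4t/(4-t)$ and fix any constant $c_\nu\in(0,1]$. (In \cite{CMS} it is taken small in terms of $\eta$.) For $x>0$, let $\bar\nu=\bar\nu(x)>0$ solve
\begin{equation}\label{eq:IIa}
\sum_{j:\,\sigma_j\ge x}\frac{\sigma_j^a}{\bar\nu^a}\wedge\frac{\sigma_j^4}{x^{4-2t}\bar\nu^{2t}}
+\sum_{j:\,\sigma_j<x}\frac{\sigma_j^{2t}}{\bar\nu^{2t}}\,e^{1-x^2/\sigma_j^2}=c_\nu,
\end{equation}
and let
\begin{equation}\label{eq:IIb}
f(x)=\sum_{j:\,\sigma_j\ge x}1\wedge\frac{\sigma_j^4}{x^{4-t}\bar\nu^{t}}
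+\sum_{j:\,\sigma_j<x}\frac{\sigma_j^{t}}{\bar\nu^{t}}\,e^{1-x^2/\sigma_j^2}.
\end{equation}
Then $\lambda$ is the smallest solution of $f(\lambda)=s/2$, and $\nu=\bar\nu(\lambda)$.

\medskip
In both cases let $j_*=\#\{j:\sigma_j\ge\lambda\}$. Let $i_*=j_*$ in Case I, and $i_*=\#\{j\le j_*:\sigma_j^4\ge\lambda^{4-t}\nu^t\}$ in Case II.

\begin{theorem}[{\cite[Theorems 1 and 2]{CMS}}]\label{th:main}
Let $t\in[1,\infty)$, $s\in[d]$ and $\rho=\lambda^ts+\nu^t$.
\begin{enumerate}[label=\textbf{\roman*.}]
\item \textup{[Lower Bound]} $\epsilon^*(s,t,\Sigma)^t\ge c\rho$ for a constant $c>0$.
\item \textup{[Upper Bound]} For suitable constants $C,C'$, the test $\psi$ in \eqref{eq:test} satisfies
\[
\Pp_0(\psi=1)\le\eta/2,\qquad \Pp_\theta(\psi=0)\le\eta/2\quad\text{whenever }\|\theta\|_0\le s\text{ and }\|\theta\|_t^t\ge C'\rho.
\]
Hence $\epsilon^*(s,t,\Sigma)^t\le C'\rho$.
\item \textup{[Original Tests]} The same two bounds hold for the test of \cite{CMS}, given by \eqref{eq:old1}--\eqref{eq:old2}.
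\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In both cases, $\epsilon^*(s,t,\Sigma)^t\asymp\lambda^ts+\big(\sum_{j\le i_*}\sigma_j^a\big)^{t/a}$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:main}. Parts i and ii determine the rate and do not depend on part iii.

\subsection{A common parametrization}

In Case II put $r_j=(\sigma_j^4/\nu^t)^{1/(4-t)}$. Define $m_j$ and $q_j$ by the first two rows of Table~\ref{tab}, and set
\begin{equation}\label{eq:par}
\gamma_j=\lambda\vee m_j,\qquad \pi_j=\frac{\sigma_j^4\,q_j}{m_j^{4-t}\,\nu^t}.
\end{equation}
The last two rows follow by substitution. For the middle column, use $2t-4\le0$ and $(r_j/\nu)^t=(\sigma_j/\nu)^a$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
 & Case I & Case II, $j\le j_*$ & Case II, $j>j_*$\\ \hline
$m_j$ & $\sigma_j$ & $\lambda\vee r_j$ & $\sigma_j$\\
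$q_j$ & $e^{-\lambda^2/\sigma_j^2}$ & $1$ & $e^{1-\lambda^2/\sigma_j^2}$\\ \hline
$\pi_j$ & $(\sigma_j/\nu)^tq_j$ & $1\wedge\big(\sigma_j^4\lambda^{t-4}\nu^{-t}\big)$ & $(\sigma_j/\nu)^tq_j$\\
$\pi_jm_j^t/\nu^t$ & $(\sigma_j/\nu)^{2t}q_j$ & $(\sigma_j/\nu)^a\wedge\big(\sigma_j^4\lambda^{2t-4}\nu^{-2t}\big)$ & $(\sigma_j/\nu)^{2t}q_j$\\ \hline
\end{tabular}
\caption{The parameters. The last two rows are the summands in the equations for $\lambda$ and $\nu$.}\label{tab}
\end{table}

In every column,
\begin{equation}\label{eq:q}
e^{-\lambda^2/\sigma_j^2}\le q_j\le1\wedge e^{1-\lambda^2/\sigma_j^2}.
\end{equation}

\begin{lemma}\label{lem:par}
The numbers $\lambda$ and $\nu$ are well defined, and
\begin{equation}\label{eq:two}
\sum_j\pi_jm_j^t=c_\nu\nu^t,\qquad\qquad \sum_j\pi_j\le\frac s2\ \text{ with equality if }\lambda>0.
\end{equation}
Moreover, $m_j\le\sigma_j$, $\pi_j\le1$ and $\gamma_j^t\le2\rho$ for every $j$.
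\end{lemma}

\subsection{Lower bounds}

The prior has independent coordinates
\begin{equation}\label{eq:prior}
\theta_j=b_j\omega_j\gamma_j,
\end{equation}
where $b_j\sim\operatorname{Ber}(\pi_j)$ and the uniform signs $\omega_j$ are all independent. The first relation in \eqref{eq:two} bounds the $\chi^2$ divergence, and the second bounds the expected sparsity. Together they give $\E\|\theta\|_t^t\gtrsim\rho$. We then condition on the alternative and multiply $\theta$ by a small constant. The second step makes up for the cost of the first.

\subsection{Upper bounds}

Let $p=t\vee2$ and $w_j=\gamma_j^{t-p}$, so that $w_j=1$ when $t\ge2$. Our statistic and test are
\begin{equation}\label{eq:test}
T(x)=\sum_{j=1}^dw_j\big(|x_j|-2\lambda\big)_+^p,\qquad \psi=\ind\big\{T(X)-\E T(Z)\ge C\nu^t\big\}.
\end{equation}
Thus $T(X)^{1/p}$ is a weighted $L^p$ distance from $X$ to the cube $[-2\lambda,2\lambda]^d$.

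For comparison, the test of \cite{CMS} cuts $[d]$ into the blocks
\[
B_1=\{j\le i_*\},\qquad B_2=\{i_*<j\le j_*\},\qquad B_3=\{j>j_*\},
\]
of which the empty ones are ignored. Put $\tau=(4t)^t\lambda^t+\nu^t/s$ and $\alpha_j=\E\big[|Z_j|^t\,\big|\,|Z_j|^t>\tau\big]$. The test rejects if any of the following holds:
\begin{align}
\sum_{j\in B}w_j\big(|X_j|^p-\E|Z_j|^p\big)&\ge C\Big(\sum_{j\in B}w_j^2\sigma_j^{2p}\Big)^{1/2}\qquad\text{for }B=B_1\text{ or }B=B_2,\label{eq:old1}\\
\sum_{j\in B_3}\big(|X_j|^t-\alpha_j\big)\ind\{|X_j|^t>\tau\}&>C\rho.\label{eq:old2}
\end{align}
In Case I, \eqref{eq:old1} is the test called $\psi_{dense}$ in \cite{CMS}. In Case II, $w_j$ is proportional to $\sigma_j^{-4(2-t)/(4-t)}$ on $B_1$ and constant on $B_2$, so \eqref{eq:old1} gives $\psi_{fdense}$ and $\psi_{inter}$.

\begin{remark}
The arXiv version of \cite{CMS} prints the threshold of $\psi_{inter}$ as $C\lambda^{-2}\sum_{B_2}\sigma_j^4$. We read this as a misprint for $C(\sum_{B_2}\sigma_j^4)^{1/2}$, the scale used in the proof there. Indeed, for $\Sigma=I_d$, $t=2$ and $s=d\ge4$, one has $B_2=[d]$ and $\lambda^2\asymp d^{-1/2}$. The printed threshold is then of order $d^{3/2}$, although $\rho\asymp d^{1/2}$.
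\end{remark}

\section{Minimax rates in $L^\infty$ separation}\label{sec:inf}

\begin{theorem}[{\cite[Theorems 3 and 4]{CMS}}]\label{th:inf}
Define $\lambda,\nu$ by \eqref{eq:I} with $t=2$ and sparsity $1$. Let $\rho_\infty$ be either $\lambda+\nu$ or $\max_j\sigma_j\sqrt{\log(1+j)}$. There are constants $c,C,C'>0$ such that the following hold for every $s\in[d]$.
\begin{enumerate}[label=\textbf{\roman*.}]
\item \textup{[Lower Bound]} $\epsilon^*(s,\infty,\Sigma)\ge c\rho_\infty$.
\item \textup{[Upper Bound]} The test $\ind\{\|X\|_\infty>C\rho_\infty\}$ errs with probability at most $\eta/2$, both at $\theta=0$ and whenever $\|\theta\|_\infty\ge C'\rho_\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:inf}.

\section{Example: the isotropic case}\label{sec:ex}

Let $\Sigma=\sigma^2I_d$ and $t\ge2$. Then \eqref{eq:I} gives $\lambda^2=2\sigma^2\big(\log(2\sqrt d/s)\big)_+$ and $\nu^t=\sigma^t\big(\sqrt d\wedge\frac s2\big)$. For $t=2$, Theorem~\ref{th:main} yields the rate of \cite{CCT}. The test \eqref{eq:test} is then the chi-square test when $s\ge2\sqrt d$, and its threshold $2\lambda$ rises continuously as $s$ decreases. No switch between a dense and a sparse test is needed.

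\section{Discussion}\label{sec:disc}

In Case I, the proof of the upper bound never uses the equation $\phi(\beta)=s/2$. It works for any $\lambda\ge0$, with $\nu$ given by \eqref{eq:I}. Combining this with the lower bound gives, for $t\ge2$,
\[
\epsilon^*(s,t,\Sigma)^t\asymp\inf_{x\ge0}\Big\{x^ts+\Big(\sum_j\sigma_j^{2t}e^{-x^2/\sigma_j^2}\Big)^{1/2}\Big\}.
\]
Also, Lemma~\ref{lem:up} uses only that the noise coordinates are independent and symmetric, with finite moments of order $2p$. Gaussianity enters part ii of Theorem~\ref{th:main} only through the one-line estimate \eqref{eq:tail}. We do not address adaptation to unknown $s$ or non-diagonal $\Sigma$.

\appendix

\section{Generalities}

\subsection{Generalities for lower bounds}

\begin{lemma}\label{lem:low}
Let $t\in[1,\infty]$, and let $\theta,\theta'$ be i.i.d.\ random vectors taking finitely many values. Suppose that
\[
\Pp\big(\theta\in\Theta(\epsilon,s,t)\big)\ge\delta>0\qquad\text{and}\qquad\E\exp(\theta^\top\Sigma^{-1}\theta')\le A.
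\]
Then $\epsilon^*(s,t,\Sigma)\ge c\epsilon$, where $c>0$ depends only on $\eta,\delta,A$.
\end{lemma}

\begin{proof}
Let $\vartheta,\vartheta'$ be independent, each with the law of $\theta$ conditioned on $\Theta(\epsilon,s,t)$. Since the exponential is positive, $\E\exp(\vartheta^\top\Sigma^{-1}\vartheta')\le A/\delta^2$. For $c\in(0,1)$, the law $Q=\E\,\Pp_{c\vartheta}$ is a mixture over $\Theta(c\epsilon,s,t)$. The likelihood ratios $\ell_x=d\Pp_x/d\Pp_0$ satisfy $\E_0[\ell_x\ell_y]=\exp(x^\top\Sigma^{-1}y)$. By Jensen's inequality,
\[
1+\chi^2(Q\,\|\,\Pp_0)=\E\exp(c^2\vartheta^\top\Sigma^{-1}\vartheta')\le(A/\delta^2)^{c^2}.
\]
Hence $R^*(c\epsilon)\ge1-\operatorname{TV}(Q,\Pp_0)\ge1-\sqrt{\chi^2(Q\,\|\,\Pp_0)}>\eta$ for small enough $c$.
\end{proof}

\subsection{Generalities for upper bounds}

The density of $Z_j$ at $y+u$ is at most $e^{-u^2/2\sigma_j^2}$ times its density at $y$, for $y,u\ge0$. Taking $u=2\lambda$ gives
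\begin{equation}\label{eq:tail}
\E\big(|Z_j|-2\lambda\big)_+^k\le\mu_k\,\sigma_j^k\,e^{-\lambda^2/\sigma_j^2}\qquad(k>0).
\end{equation}

\begin{lemma}\label{lem:up}
Let $p\ge2$, $u\ge0$ and $w_1,\dots,w_d\ge0$ be arbitrary. Put $g(x)=(|x|-u)_+^p$ and $T(x)=\sum_jw_jg(x_j)$, and let $V>0$ satisfy $V^2\ge\sum_jw_j^2\,\E g(Z_j)^2$. For every $K>0$ there is $K'=K'(K,p)$ with the following property. The test $\ind\{T(X)-\E T(Z)\ge KV\}$ has type I error at most $K^{-2}$, and type II error at most $2K^{-2}$ whenever
\[
D:=\sum_jw_j|\theta_j|^p\ \ge\ K'\Big(V+u^p\sum_{j:\,\theta_j\ne0}w_j\Big).
\]
\end{lemma}

\begin{proof}
We have $\operatorname{Var}T(Z)\le V^2$, so Chebyshev's inequality bounds the type I error. For the type II error we use
\begin{equation}\label{eq:cvx}
g(z+h)\ge g(z)+hg'(z)+4g(h/2)\qquad(z,h\in\R).
\end{equation}
To prove this, assume $h\ge0$, as we may because $g$ is even. The function $g'$ is the integral of $g''(x)=p(p-1)(|x|-u)^{p-2}\ind\{|x|>u\}$, which is non-decreasing in $|x|$. Among intervals of length $y$, the integral of $g''$ is therefore smallest on $[-y/2,y/2]$. That is, $g'(z+y)-g'(z)\ge2g'(y/2)$. Integrating over $y\in[0,h]$ gives \eqref{eq:cvx}.

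Apply \eqref{eq:cvx} in each coordinate. Also, $g(h/2)\ge|h/4|^p-u^p$, as one sees by considering $|h|\ge4u$ and $|h|<4u$. Hence
\begin{equation}\label{eq:dec}
T(\theta+Z)\ \ge\ T(Z)+U+4^{1-p}D-4u^p\sum_{j:\,\theta_j\ne0}w_j,\qquad\text{where } U=\sum_jw_j\theta_jg'(Z_j).
\end{equation}
Since $g'$ is odd, the terms of $U$ are independent and centered. Since $|g'|=p\,g^{1-1/p}$, H\"older's inequality, applied jointly to the sum and the expectation, gives
\[
\E U^2=p^2\,\E\sum_j\big(w_j^2|\theta_j|^{2p}\big)^{1/p}\big(w_j^2g(Z_j)^2\big)^{1-1/p}\le p^2D^{2/p}V^{2-2/p}.
\]
By Chebyshev's inequality, with probability at least $1-2K^{-2}$ we have both $T(Z)\ge\E T(Z)-KV$ and $U\ge-KpD^{1/p}V^{1-1/p}$. On this event, \eqref{eq:dec} and the assumption on $D$ yield
\[
T(X)-\E T(Z)-KV\ \ge\ D\Big(4^{1-p}-\frac{4+2K}{K'}-\frac{Kp}{(K')^{1-1/p}}\Big),
\]
which is positive for large $K'$.
\end{proof}

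\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:par}]
\textit{Existence in Case I.} Let $W_k$ be the average of $\sigma_j^{-2}$ with weights proportional to $\sigma_j^ke^{-\beta/\sigma_j^2}$. Raising $k$ shifts weight to larger $\sigma_j$, so $W_{2t}\le W_t$. Thus $(\log\phi)'=-W_t+W_{2t}/2\le-1/(2\sigma_1^2)$, and $\phi$ is a decreasing bijection from $\R$ to $(0,\infty)$.

\textit{Existence in Case II.} For a fixed division of the indices between the two sums, the left side of \eqref{eq:IIa} is continuous in $(x,\bar\nu)$ and decreases strictly from $\infty$ to $0$ in $\bar\nu$. So it has a unique root, which is continuous in $x$. If $\sigma_j\ge x$, the $j$th term lies between $(\sigma_j/\bar\nu)^a\wedge(\sigma_j/\bar\nu)^{2t}$ and $c_\nu\le1$. Hence
\begin{equation}\label{eq:small}
\sigma_j\ge x\quad\Longrightarrow\quad\sigma_j\le\bar\nu(x).
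\end{equation}
The index $j$ changes sums at $x=\sigma_j$. There, by \eqref{eq:small} and $a\le2t$, its two formulas agree, both in \eqref{eq:IIa} and in \eqref{eq:IIb}. So $\bar\nu$ and $f$ are continuous. For $x\le\sigma_d$ we have $c_\nu\bar\nu^a\le\sum_j\sigma_j^a$, so $f(x)=d$ for small $x$. For $x>\sigma_1$, Cauchy--Schwarz gives $f(x)^2\le c_\nu\sum_je^{1-x^2/\sigma_j^2}$, which tends to $0$. Thus $f=s/2$ has a smallest solution.

\textit{The stated properties.} Summing the last two rows of Table~\ref{tab} gives \eqref{eq:two}; if $\lambda=0$ we are in Case I and $\sum_j\pi_j=\phi(0)\le\phi(\beta)$. In the middle column, \eqref{eq:small} gives $r_j\le\sigma_j$, so $m_j\le\sigma_j$, and clearly $\pi_j\le1$. In the other two columns, $m_j=\sigma_j$ and $\pi_j^2\le\pi_jm_j^t/\nu^t\le1$. Finally, $\gamma_j=\lambda$ if $j>j_*$. If $j\le j_*$, then $\gamma_j^t\le\sigma_j^t\le\sqrt e\,\nu^t$ by \eqref{eq:I} or \eqref{eq:small}.
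\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{th:main}.i]
We check the two hypotheses of Lemma~\ref{lem:low} for the prior \eqref{eq:prior}.

If $j\le j_*$, then $\gamma_j=m_j\le\sigma_j$, and $\cosh x-1\le x^2$ on $[0,1]$. If $j>j_*$, then $\gamma_j=\lambda$ and $m_j=\sigma_j$, and $\cosh x-1\le e^x$ for $x\ge0$. Either way, by \eqref{eq:par} and \eqref{eq:q},
\[
\pi_j\big(\cosh(\gamma_j^2/\sigma_j^2)-1\big)\le\pi_j\,\frac{m_j^4}{\sigma_j^4}\,e^{\lambda^2/\sigma_j^2}\le e\,\frac{m_j^t}{\nu^t}.
\]
Therefore, by \eqref{eq:two},
\[
\E\exp(\theta^\top\Sigma^{-1}\theta')=\prod_j\Big(1+\pi_j^2\big(\cosh(\gamma_j^2/\sigma_j^2)-1\big)\Big)\le\exp\Big(e\sum_j\frac{\pi_jm_j^t}{\nu^t}\Big)\le e^e.
\]

Next let $M=\E\|\theta\|_t^t=\sum_j\pi_j\gamma_j^t$. Since $\gamma_j=\lambda\vee m_j$, \eqref{eq:two} gives $M\ge c_\nu\nu^t\vee(\lambda^ts/2)\ge c_\nu\rho/3$. Put $Y=\|\theta\|_t^t\,\ind\{\|\theta\|_0\le s\}$. Markov's inequality and the bound $\gamma_j^t\le2\rho$ give, respectively,
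\[
\E Y=\sum_j\pi_j\gamma_j^t\,\Pp\Big(\sum_{i\ne j}b_i<s\Big)\ge\frac M2,
\qquad
\E Y^2\le M^2+\sum_j\pi_j\gamma_j^{2t}\le M^2+2\rho M\le\frac{7M^2}{c_\nu}.
\]
The Paley--Zygmund inequality $\Pp(Y\ge\E Y/2)\ge(\E Y)^2/(4\E Y^2)$ shows that $Y\ge c_\nu\rho/12$ with probability at least $c_\nu/112$. On this event, $\theta\in\Theta\big((c_\nu\rho/12)^{1/t},s,t\big)$. Lemma~\ref{lem:low} concludes the proof.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{th:main}.ii]
We claim that
\begin{equation}\label{eq:w}
\sum_jw_j^2\sigma_j^{2p}e^{-\lambda^2/\sigma_j^2}\le\nu^{2t},
\qquad\text{and}\qquad
\sum_jw_j|\theta_j|^p\ge\|\theta\|_t^t-\rho\quad\text{if }\|\theta\|_0\le s.
\end{equation}
In Case I both are immediate, since $w_j=1$ and $p=t$. In Case II we have $p=2$ and $w_j=\gamma_j^{t-2}\le m_j^{t-2}$. The $j$th term of the first sum is then at most $m_j^{2t-4}\sigma_j^4q_j=\nu^t\pi_jm_j^t$, and \eqref{eq:two} applies. For the second claim, sum the inequality $|\theta_j|^t\le w_j\theta_j^2+\gamma_j^t$ over the support of $\theta$. If $\gamma_j>\lambda$, then $\gamma_j=m_j=r_j$ and $\pi_j=1$. So the terms $\gamma_j^t$ add up to at most $\lambda^ts+\sum_j\pi_jm_j^t\le\rho$.

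Now apply Lemma~\ref{lem:up} with $u=2\lambda$ and $K=2/\sqrt\eta$. By \eqref{eq:tail} and \eqref{eq:w}, we may take $V=\sqrt{\mu_{2p}}\,\nu^t$. This gives the test \eqref{eq:test} with $C=2\sqrt{\mu_{2p}/\eta}$. Since $\gamma_j\ge\lambda$, we have $\lambda^pw_j\le\lambda^t$. Thus, for $s$-sparse $\theta$ with $\|\theta\|_t^t\ge C'\rho$,
\[
V+u^p\sum_{j:\,\theta_j\ne0}w_j\le\big(\sqrt{\mu_{2p}}+2^p\big)\rho\qquad\text{and}\qquad D\ge(C'-1)\rho.
\]
The hypothesis of the lemma holds for large $C'$, and both errors are at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $j\le i_*$, the last row of Table~\ref{tab} lies between $e^{-1}(\sigma_j/\nu)^a$ and $(\sigma_j/\nu)^a$. For $j>i_*$, we have $m_j\le\lambda$. With $x=\sum_{j\le i_*}\sigma_j^a/\nu^a$, \eqref{eq:two} therefore gives $x/e\le c_\nu\le x+\lambda^ts/\nu^t$. So $x\lesssim1$, and either $x\gtrsim1$ or $\lambda^ts\gtrsim\nu^t$. Hence $\rho\asymp\lambda^ts+x^{t/a}\nu^t$.
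\end{proof}

\subsection{The original tests}

\begin{proof}[Proof of Theorem~\ref{th:main}.iii]
If $\|\theta\|_t^t\ge C'\rho$, one of the three blocks has $\|\theta_B\|_t^t\ge C'\rho/3$. It suffices to show that the test on each nonempty block $B$ has type I error at most $\eta/6$, and type II error at most $\eta/2$ when $\theta$ is $s$-sparse and $\|\theta_B\|_t^t\ge C'\rho/3$. We choose $C$ large first, and then $C'$.

For $B_1$ and $B_2$, use Lemma~\ref{lem:up} with $u=0$, weights $w_j\ind\{j\in B\}$ and $V^2=\mu_{2p}\sum_{j\in B}w_j^2\sigma_j^{2p}$. Since $\sigma_j\ge\lambda$ on $B$, \eqref{eq:w} gives $V^2\le e\mu_{2p}\nu^{2t}$. Applied to $\theta_B$, it also gives $D\ge\|\theta_B\|_t^t-\rho$. This settles these two blocks.

For $B_3$, write $G_j(x)=(|x|^t-\alpha_j)\ind\{|x|^t>\tau\}$. The variables $G_j(Z_j)$ are independent and centered. If $|Z_j|^t>\tau$, then $|Z_j|\ge4\lambda$, so $|Z_j|\le2(|Z_j|-2\lambda)$. By \eqref{eq:tail}, Table~\ref{tab} and \eqref{eq:two},
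\begin{equation}\label{eq:var3}
\sum_{j\in B_3}\E G_j(Z_j)^2\le\sum_{j\in B_3}\E\big[|Z_j|^{2t}\ind\{|Z_j|^t>\tau\}\big]\le4^t\mu_{2t}\sum_{j\in B_3}\sigma_j^{2t}e^{-\lambda^2/\sigma_j^2}\lesssim\nu^{2t}.
\end{equation}
Chebyshev's inequality now bounds the type I error.

Given $|Z_j|>\tau^{1/t}$, the overshoot $|Z_j|-\tau^{1/t}$ has a decreasing density with respect to the law of $|Z_j|$, so it is stochastically smaller than $|Z_j|$. Since $\sigma_j^t\le\tau$ on $B_3$, this gives $\tau\le\alpha_j\le\E(\tau^{1/t}+|Z_j|)^t\lesssim\tau$. In particular,
\[
G_j(X_j)\ge|X_j|^t-\alpha_j\ge2^{1-t}|\theta_j|^t-|Z_j|^t-\alpha_j.
\]
Using this on the support $S$ of $\theta_{B_3}$, we get
\[
\sum_{j\in B_3}G_j(X_j)\ \ge\ 2^{1-t}\|\theta_{B_3}\|_t^t-\sum_{j\in S}\big(|Z_j|^t+\alpha_j\big)+\sum_{j\in B_3\setminus S}G_j(Z_j).
\]
The sum over $S$ has mean $\lesssim s\tau\lesssim\rho$, and the last sum has second moment $\lesssim\rho^2$ by \eqref{eq:var3}. By Markov's inequality, both are $\lesssim\rho$ in absolute value with probability at least $1-\eta/2$. On this event, \eqref{eq:old2} holds for large $C'$.
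\end{proof}

\section{Proof of Theorem~\ref{th:inf}}\label{app:inf}

\textit{Lower bound.} Since $\Theta(\epsilon,1,2)\subset\Theta(\epsilon,s,\infty)$, Theorem~\ref{th:main}.i gives $\epsilon^*(s,\infty,\Sigma)\gtrsim\lambda+\nu$. For the second expression, let the maximum be attained at $k$, so that $\rho_\infty=\sigma_k\sqrt{\log(1+k)}$. As in \cite{CMS}, let $\theta$ have a single nonzero entry, equal to $\rho_\infty$, at a uniform position in $[k]$. Then
\[
\E\exp(\theta^\top\Sigma^{-1}\theta')=1-\frac1k+\frac1{k^2}\sum_{j\le k}e^{\rho_\infty^2/\sigma_j^2}\le1-\frac1k+\frac{1+k}{k}=2,
\]
and Lemma~\ref{lem:low} applies with $\delta=1$.

\medskip
\noindent\textit{Upper bound.} By the triangle inequality, it suffices to show that $\Pp(\|Z\|_\infty>C\rho_\infty)\le\eta/2$ and to take $C'=3C$. Let $C\ge2$. For $\rho_\infty=\lambda+\nu$, Markov's inequality and \eqref{eq:tail} bound this probability by
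\[
(C\nu)^{-4}\sum_j\E(|Z_j|-2\lambda)_+^4\le3C^{-4}.
\]
For the second expression, a union bound gives $2\sum_{j\ge1}(1+j)^{-C^2/2}$. Both bounds tend to $0$ as $C\to\infty$.\qed

\end{document}
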